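\documentclass[aps,twocolumn,floats]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Fixing the spins and the mixing of the $1P$ $\Xi_c'$ states through their masses and decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the narrow $\Xi_c$ and $\Omega_c$ states seen by LHCb, we derive relations among the masses, widths and mixing angles of the $\lambda$-mode $1P$ sextet baryons. They hold to first order in the spin-dependent forces for a class of oscillator quark models with arbitrary spin-orbit and light-quark interactions. We find that: (i) The $3/2^-$ states $\Xi_c(2923)$ and $\Xi_c(2939)$ are neither the $L$-$S$ states ($\theta=+24^\circ$) nor the $j$-$j$ states ($\theta=0$) used in decay calculations. The measured masses require $\theta\le-24^\circ$. (ii) As a result, about a quarter of the $\Xi_c(2923)$ decays go to $\Xi_c'\pi$, instead of 1\%. (iii) Of the 30 ways to assign the spins of the multiplet, only the order $1/2,3/2,3/2,5/2$ for the four lowest observed states agrees with the $\Omega_c$ data within two standard deviations. (iv) A mass formula with no fitted parameter puts the unmixed $j=1$, $J^P=1/2^-$ level at $2879\pm10$, $3004\pm9$ and $6318\pm6$ MeV, close to $\Xi_c(2882)$, $\Omega_c(3000)$ and $\Omega_b(6316)$. We also obtain an excluded mass window for the missing $1/2^-$ state.
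\end{abstract}

\maketitle

\section{Introduction}

The sextet baryons $\Xi_c'$ show how the spin of a heavy quark couples to an orbiting pair of light quarks. Their lowest orbital excitation, the $\lambda$ mode, contains two states with $J^P=1/2^-$, two with $3/2^-$ and one with $5/2^-$. In 2020 LHCb resolved $\Xi_c(2923)^0$, $\Xi_c(2939)^0$ and $\Xi_c(2965)^0$ in $\Lambda_c^+K^-$~\cite{LHCb20}. It later found evidence for $\Xi_c(2882)^0$~\cite{LHCb22} and observed $\Xi_c(2923)^+$ in $\Xi_c^*\pi$~\cite{LHCb25}, where $\Xi_c^*\equiv\Xi_c(2645)$. Each of the four states lies about 125 MeV below a narrow $\Omega_c$ state~\cite{LHCb23}, which we take to be its flavor partner (Table~\ref{data}). None of their spins is established.

Wang, Xiao and Zhong~\cite{WXZ} identified the three states of Ref.~\cite{LHCb20} with the pure $L$-$S$ configurations $^4P_{3/2}$, $^2P_{3/2}$ and $^4P_{5/2}$, and placed both $1/2^-$ states at 2880 MeV. Their chiral quark model reproduces the ratios of the total widths, while the widths themselves are nearly twice the data. Other spins were proposed in Refs.~\cite{Yang20,Lu20}. A recent quark-pair-creation study~\cite{Wang26} keeps the spins of Ref.~\cite{WXZ} but uses pure $j$-$j$ states. QCD sum rules favor the same spins with a mixing angle of $(37\pm5)^\circ$~\cite{Luo26,Zhang26}. Mixing has also been obtained by diagonalizing particular Hamiltonians numerically~\cite{Zhong25,Li26}. These works thus use quite different wave functions for the same resonances, each within one choice of dynamics.

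Here we eliminate the unknown dynamics and keep only the relations that it must obey. Pirjol and Schat~\cite{PS} introduced this strategy for the nonstrange $L=1$ baryons. Our mass matrix is that of Karliner and Rosner~\cite{KR}, with the light-quark part left arbitrary. The normalization of $P$-wave hyperfine terms to a ground-state splitting goes back to Refs.~\cite{IK,CIK}, where the Fermi-Breit force was used. The decay weights are those of Refs.~\cite{IW,PY}. To our knowledge the new results are the mass formula~(\ref{h1}), the gap inequality~(\ref{gap}), the angle bound~(\ref{angle}) with its consequences for the decays, and the test of all spin assignments for arbitrary mixing.

Section II states the assumptions and derives the general relations. Section III applies them to each $J^P$ in turn, and Sec.~IV is a summary.

\begin{table*}
\caption{\label{data} Input data in MeV~\cite{LHCb20,LHCb22,LHCb25,LHCb23}, with errors added in quadrature. Mass errors that are not shown are below 0.4 MeV. The $\Xi_c(2923)$ width is the weighted mean of Refs.~\cite{LHCb20,LHCb22,LHCb25}. Here $q$ is the $\Xi_c\bar K$ momentum and $\gamma=\Gamma\,(335.3~\mathrm{MeV}/q)^5$.}
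\begin{tabular}{lcc@{\qquad}lcccc}\hline\hline
State&$M$&$\Gamma$&State&$M$&$\Gamma$&$q$&$\gamma$\\ \hline
$\Xi_c(2882)$&$2881.8\pm9.0$&$12.4\pm7.8$&$\Omega_c(3000)$&3000.44&$3.83^{+1.61}_{-0.37}$&173.9&$102^{+43}_{-10}$\\
$\Xi_c(2923)$&2923.04&$5.6\pm1.0$&$\Omega_c(3050)$&3050.18&$0.67^{+0.66}_{-0.74}$&273.4&$1.86^{+1.84}_{-2.05}$\\
$\Xi_c(2939)$&2938.55&$10.2\pm1.4$&$\Omega_c(3065)$&3065.63&$3.79^{+0.43}_{-0.51}$&298.5&$6.78^{+0.77}_{-0.91}$\\
$\Xi_c(2965)$&2964.88&$14.1\pm1.6$&$\Omega_c(3090)$&3090.16&$8.48^{+0.75}_{-1.68}$&335.3&$8.48^{+0.75}_{-1.68}$\\
&&&$\Omega_c(3119)$&3118.98&$0.60^{+1.10}_{-1.22}$&375.1&$0.34^{+0.63}_{-0.70}$\\ \hline\hline
\end{tabular}
\end{table*}

\section{The model}

Let $\bm L$ be the orbital angular momentum, $\bm S=\bm s_1+\bm s_2$ the light-quark spin, $\bm s_Q$ the heavy-quark spin, and $\bm j=\bm L+\bm S$. We make three assumptions.

(A) The five states have $L=S=1$ and a common orbital wave function. The spin-dependent forces are diagonalized within this multiplet. They respect time reversal, and no term contains all three quark spins. This covers all two-body forces.

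(B) The $1S$ and $1P$ wave functions are those of one harmonic oscillator, as in Ref.~\cite{WXZ}. The light spins couple to the heavy spin only through the magnetic force
\begin{equation}\label{hyp}
\sum_{i=1,2}\int d^3k\,g_i(k)\,(\bm s_i\times\hat{\bm k})\cdot(\bm s_Q\times\hat{\bm k})\,e^{i\bm k\cdot\bm r_i}.
\end{equation}
Here $\bm r_i$ points from the heavy quark to quark $i$, and $g_i\ge0$ is any nonincreasing function. A constant $g_i$ gives the Fermi-Breit force. Smearing and a running coupling make $g_i$ decrease.

(C) A pseudoscalar meson is emitted by a single light quark, and $D$-wave widths scale as $q^5$.

We begin with the mass matrix. Terms without $\bm s_Q$ give arbitrary energies $\epsilon_j$, $j=0,1,2$. In the remaining terms $\bm s_Q$ multiplies a vector that is at most linear in $\bm S$, because $\bm s_i$ acts as $\bm S/2$ within the triplet. The operators on an $L=1$ space are the identity, $\bm L$ and the quadrupole. The available vectors are therefore $\bm L$, $\bm S$, $\bm L\times\bm S$ and
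\begin{equation}
\bm T=\tfrac45\bm S-\tfrac35\{\bm L\cdot\bm S,\bm L\}.
\end{equation}
Time reversal forbids $\bm s_Q\cdot(\bm L\times\bm S)$, so (A) implies
\begin{equation}
\hat m=\epsilon_j+\bm s_Q\cdot(a\bm L+b\bm T+c\bm S).
\end{equation}

Between states of equal $j$, both $\bm L$ and $\bm S$ act as $\bm j/2$. Since $\bm L\cdot\bm S=-2,-1,1$ for $j=0,1,2$, the vector $\bm T$ acts as $\bm j$ for $j=1$ and as $-\bm j/5$ for $j=2$. Between states of different $j$ we have $\bm L=-\bm S$. Hence $\bm T=-\bm S$ for $0\leftrightarrow1$ and $\bm T=\frac45\bm S$ for $1\leftrightarrow2$.

The operator $\bm s_Q\cdot\bm S$ has eigenvalues $-1$ and $\frac12$. Its diagonal elements are $(0,-\frac12)$ for $J=1/2$ and $(\frac14,-\frac34)$ for $J=3/2$. With a choice of phases, its off-diagonal elements are thus $-1/\sqrt2$ and $-\sqrt5/4$. This choice means
\begin{equation}\label{LS}
|^4P_{3/2}\rangle=\sqrt{\tfrac56}\,|j=1\rangle-\sqrt{\tfrac16}\,|j=2\rangle .
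\end{equation}
Denote the $5/2^-$ mass by $M_5$. In the bases $j=(0,1)$ and $j=(1,2)$ write
\begin{equation}
\hat m_{1/2}=\begin{pmatrix}h_0&v\\ v&h_1\end{pmatrix},\qquad
\hat m_{3/2}=\begin{pmatrix}H_1&V\\ V&H_2\end{pmatrix}.
\end{equation}
The rules above give
\begin{align}
\Delta_1&\equiv H_1-h_1=\tfrac34(a+c)+\tfrac32b,\nonumber\\
\Delta_2&\equiv M_5-H_2=\tfrac54(a+c)-\tfrac12b,\label{elements}\\
v&=\tfrac1{\sqrt2}(a-c+b),\quad V=\tfrac{\sqrt5}4\left(a-c-\tfrac45b\right).\nonumber
\end{align}

Next we use (B) to restrict $b$ and $c$. Let $U_i^2$ be the ground-state variance of one Cartesian component of $\bm r_i$, and let $u_i^2$ be the part of it due to the $\lambda$ mode. The ground-state expectation of $e^{i\bm k\cdot\bm r_i}$ is $F_i=e^{-U_i^2k^2/2}$. Between Cartesian $P$ states $\mu$ and $\nu$ its matrix element is $(\delta_{\mu\nu}-u_i^2k_\mu k_\nu)F_i$. In the ground state Eq.~(\ref{hyp}) reduces to $c_0\,\bm S\cdot\bm s_Q$, with
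\begin{equation}
c_0=\tfrac13\sum_i\int d^3k\,g_iF_i=\tfrac23\left[M(\tfrac32^+)-M(\tfrac12^+)\right].
\end{equation}
The measured splittings, 67.5 and 70.7 MeV~\cite{PDG}, give $c_0=45.0$ MeV for $\Xi_c'$ and $47.1$ MeV for $\Omega_c$. In the $P$ wave, comparing the coefficients of $S_p\,s_{Q,r}$ gives
\begin{align}
&\tfrac12\sum_i\int d^3k\,g_iF_i\,(\delta_{\mu\nu}-u_i^2k_\mu k_\nu)(\delta_{pr}-\hat k_p\hat k_r)\nonumber\\
&\quad=\left(c-\tfrac25b\right)\delta_{\mu\nu}\delta_{pr}+\tfrac35b\,(\delta_{\mu p}\delta_{\nu r}+\delta_{\mu r}\delta_{\nu p}).
\end{align}
Contract this with $\delta_{\mu p}\delta_{\nu r}$. The $u_i^2$ term drops out because the magnetic force is transverse, and for every $g_i$ we get
\begin{equation}\label{cb}
c+2b=c_0 .
\end{equation}

Contracting with $\delta_{\mu\nu}\delta_{pr}$ instead gives $9c=\sum_i\int d^3k\,g_iF_i(3-u_i^2k^2)$. Put $k_i^2=3/U_i^2$, so that $\int d^3k\,F_i\,(k^2-k_i^2)=0$. Since $g_i$ does not increase, $[g_i(k)-g_i(k_i)](k^2-k_i^2)\le0$ for all $k$. Therefore $\int d^3k\,g_iF_i\,(k^2-k_i^2)\le0$, and
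\begin{equation}\label{cf}
c\ge fc_0,\qquad f=\min_i\,(1-u_i^2/U_i^2).
\end{equation}
The contact force survives in the $P$ wave because the $\lambda$ mode carries only part of the motion of each light quark. For the oscillator of Ref.~\cite{WXZ}, $\bm r_{1,2}=\sqrt{3/2}\,\bm\lambda\pm\bm\rho/\sqrt2$ and $\alpha_\lambda^4/\alpha_\rho^4=3m_c/(2m_q+m_c)$. Then
\begin{equation}
f=(1+3\alpha_\rho^2/\alpha_\lambda^2)^{-1}\ge0.31
\end{equation}
for $m_c=1480$ MeV and $m_q\le450$ MeV. We use $f=0.31$.

By Eq.~(\ref{elements}), the right-hand sides of the next two equations equal $a-c+b$ and $c+2b$. With Eqs.~(\ref{cb}) and (\ref{cf}) we obtain
\begin{align}
\sqrt2\,v&=\Delta_1-\tfrac35\Delta_2+\tfrac4{\sqrt5}V,\label{R1}\\
c_0&=\Delta_1-\tfrac15\Delta_2-\tfrac2{\sqrt5}V,\label{R2}\\
\Delta_2-\sqrt5\,V&=\tfrac12(5c+b)\ge\tfrac14(1+9f)\,c_0.\label{R3}
\end{align}
The spin-orbit and light-quark forces have cancelled. Equation~(\ref{R1}) needs only assumption (A).

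The widths are comparable to the splittings, so we distinguish the eigenvalues of $\hat m$ from the resonance masses. In each $2\times2$ block the poles $M-i\Gamma/2$ and $M'-i\Gamma'/2$ are the eigenvalues of $\hat m-i\hat\Gamma/2$, with $\hat\Gamma$ real, symmetric and nonnegative. The real parts of the trace and determinant give $\mathrm{tr}\,\hat m=M+M'$ and $4\det\hat m-\det\hat\Gamma=4MM'-\Gamma\Gamma'$. The splitting $\delta_J$ of the eigenvalues of $\hat m_J$ therefore obeys
\begin{equation}\label{delta}
(M'-M)^2\le\delta_J^2\le(M'-M)^2+\Gamma\Gamma'.
\end{equation}
The lower bound holds because $M$ and $M'$ are expectation values of $\hat m$.

Let $\bar M$ be the mean of the two $3/2^-$ masses and $\delta\equiv\delta_{3/2}$. We define $\theta$, modulo $180^\circ$, by
\begin{equation}\label{mix}
\begin{pmatrix}|\text{lower}\rangle\\ |\text{upper}\rangle\end{pmatrix}
=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
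\begin{pmatrix}|j=1\rangle\\ |j=2\rangle\end{pmatrix},
\end{equation}
so that
\begin{equation}\label{param}
H_{1,2}=\bar M\mp\tfrac12\delta\cos2\theta,\qquad V=\tfrac12\delta\sin2\theta .
\end{equation}
The states of Ref.~\cite{Wang26} have $\theta=0$. Those of Ref.~\cite{WXZ} have $\theta=\theta_0\equiv\arcsin(1/\sqrt6)=24.1^\circ$.

Finally we turn to the decays. Write the light state as a normalized tensor $\psi_{\mu p}$ with orbital index $\mu$ and spin index $p$. It is a pure trace, antisymmetric, or symmetric and traceless for $j=0,1,2$. Under (C), $D$-wave emission along $\bm n$ has the unique structure $(n_\mu n_r-\delta_{\mu r}/3)\sigma_r$, where $\sigma_r|p\rangle=\delta_{rp}|S=0\rangle+i\epsilon_{rpl}|l\rangle$. Average over $\bm n$ and normalize the rate of $j=2$ into $S=0$ to one. The other $j$ have no such decay. The rate into $S=1$ is
\begin{equation}
\tfrac76-\tfrac12|\psi_{\mu\mu}|^2+\tfrac13\psi_{\mu p}\psi^*_{p\mu}=0,\ \tfrac56,\ \tfrac32
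\end{equation}
for $j=0,1,2$. Recoupling the heavy spin~\cite{IW,PY} divides this rate between $\Xi_c'$ and $\Xi_c^*$ as $1:1$ for $J=3/2$ and as $2:7$ for $J=5/2$.

Two relative signs remain. At equal $q$, the ratio of the $^4P_{3/2}$ and $^4P_{5/2}$ rates into a spin-1/2 baryon is a recoupling coefficient, common to $\Xi_c$ and $\Xi_c'$. By Eq.~(\ref{LS}) it is $1/6$, and this fixes the sign for $\Xi_c'\pi$. The sum over $\Xi_c'$ and $\Xi_c^*$ is diagonal in $j$, so the sign for $\Xi_c^*\pi$ is opposite. The $D$-wave widths are then
\begin{equation}\label{width}
\Gamma=G\,A^2q^5,
\end{equation}
with $A$ given in Table~\ref{amp}. For $\Lambda_c\bar K$ the flavor factor and the decay constants of Ref.~\cite{WXZ} give the weight $\eta=\frac23(132/160)^2=0.454$. The $j=1$ part of a $3/2^-$ state also decays to $\Xi_c^*\pi$ in an $S$ wave. We leave that coupling free and scale the width as $q(q^2+m_\pi^2)$.

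For $\Omega_c\to\Xi_c\bar K$ with $J\ge3/2$, only the $j=2$ component contributes. The reduced widths of Table~\ref{data} therefore satisfy
\begin{equation}\label{sum}
\gamma_{\rm lower}+\gamma_{\rm upper}=\gamma_{5/2},\qquad \tan^2\theta=\gamma_{\rm lower}/\gamma_{\rm upper}.
\end{equation}

\begin{table}
\caption{\label{amp} $D$-wave amplitudes $A$ and momenta $q$ in MeV. The masses of $\Xi_c$, $\Xi_c'$, $\Xi_c^*$, $\Lambda_c$, $\pi$ and $K^-$ are 2469.1, 2578.5, 2645.6, 2286.5, 138.0 and 493.7 MeV. Table~\ref{data} uses the average kaon mass, 495.6 MeV.}
\begin{tabular}{lcccc}\hline\hline
&$\Xi_c\pi$&$\Xi_c'\pi$&$\Xi_c^*\pi$&$\Lambda_c\bar K$\\ \hline
$J=\frac32$, $j=1$&0&$\sqrt{5/12}$&$\sqrt{5/12}$&0\\
$J=\frac32$, $j=2$&1&$\sqrt{3/4}$&$-\sqrt{3/4}$&$\sqrt\eta$\\
$J=\frac52$, $j=2$&1&$\sqrt{1/3}$&$\sqrt{7/6}$&$\sqrt\eta$\\ \hline
$q$ for $\Xi_c(2923)$&398.7&297.0&229.2&356.4\\
$q$ for $\Xi_c(2939)$&412.7&312.1&245.5&377.0\\
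$q$ for $\Xi_c(2965)$&436.2&337.3&272.3&410.2\\ \hline\hline
\end{tabular}
\end{table}

\section{Results and analysis}

In the first two subsections we give the four lowest states of each family the spins $1/2,3/2,3/2,5/2$ in order of mass. The third subsection tests this order against all others, using only Sec.~II. With this order, Eq.~(\ref{delta}) gives $15.51\le\delta\le17.25$ MeV for $\Xi_c'$ and $15.45\le\delta\le15.53$ MeV for $\Omega_c$.

\subsection{$1P$ states with $J^P=1/2^-$}

Inserting Eq.~(\ref{param}) into Eq.~(\ref{R2}) gives
\begin{equation}
h_1=\frac{6\bar M-M_5}5-c_0-\frac\delta5\left(2\cos2\theta+\sqrt5\sin2\theta\right).
\end{equation}
For every mixing angle, therefore,
\begin{equation}\label{h1}
\left|\,h_1-\frac{6\bar M-M_5}5+c_0\right|\le\frac35\,\delta .
\end{equation}
The three upper states and the ground-state splitting thus locate the unmixed $j=1$ level:
\begin{equation}
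\begin{array}{lcc}
&h_1~(\text{MeV})&\text{observed (MeV)}\\
\Xi_c'&2879.0\pm10.4&2881.8\pm9.0\\
\Omega_c&3004.3\pm9.3&3000.4\\
\Omega_b&6318.5\pm5.8&6315.6
\end{array}
\end{equation}
The ranges for $h_1$ cover all $\theta$. For $\Omega_b$ we assumed the same spin order and used the peaks at 6330.3, 6339.7 and 6349.9 MeV~\cite{LHCbOb}. Its ground-state splitting is unmeasured, so we used that of $\Xi_b'$, 20.3 MeV~\cite{PDG}. In all three families the lowest observed peak lies in the interval, as expected if it is mainly $j=1$ and is shifted little by mixing.

The second $1/2^-$ state is constrained by (A) alone. Equation~(\ref{R1}) determines $X\equiv h_1+\sqrt2\,v$:
\begin{equation}
X=\frac{8\bar M-3M_5}5+\frac\delta5\left(2\sqrt5\sin2\theta-\cos2\theta\right).
\end{equation}
Let $M,\Gamma$ and $M',\Gamma'$ now refer to the two $1/2^-$ states. Then $2X-M-M'=(h_1-h_0)+\sqrt2\,(2v)$, while $\delta_{1/2}^2=(h_1-h_0)^2+(2v)^2$. The Cauchy-Schwarz inequality and Eq.~(\ref{delta}) give
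\begin{equation}\label{gap}
|2X-M-M'|\le\sqrt{3\left[(M'-M)^2+\Gamma\Gamma'\right]}.
\end{equation}

The spectrum of Ref.~\cite{WXZ} violates this inequality. Its angle $\theta=\theta_0$ gives $X\ge2918.6$ MeV. With its values $M=M'=2880$ MeV, $\Gamma=15.1$ MeV and $\Gamma'=51.8$ MeV, the left side is at least 77 MeV and the right side is 48 MeV. No two-body force acting within the multiplet produces that set of states.

For $\Omega_c$ the lowest mass is known well enough to give a bound for all $\theta$. We have $X\ge3038.55~\text{MeV}-\sqrt{21}\,\delta/5\ge3024.3$ MeV. If $\Gamma\Gamma'\le400$ MeV$^2$, which means $\Gamma'\lesssim100$ MeV, Eq.~(\ref{gap}) excludes
\begin{equation}\label{window}
2944~\text{MeV}<M'<3009~\text{MeV}.
\end{equation}

This window contains the $\Xi_c\bar K$ threshold $E_{\rm th}$, where constant widths are inadequate. Let the $j=0$ width be proportional to $p=\sqrt{E-E_{\rm th}}$; the $j=1$ state has no open strong channel here. Then $\det(E-\hat m+i\hat\Gamma/2)$ is a real quartic in $ip$. It factors into real quadratics, $(E-M+i\Gamma/2)(E-M'+i\Gamma'/2)$, with $\Gamma,\Gamma'\propto p$. At $E=h_1$ the determinant equals $-v^2$, so
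\begin{equation}
(2h_1-M-M')^2+4v^2=(M'-M)^2+\Gamma\Gamma'.
\end{equation}
Equation~(\ref{gap}) follows as before, now for Breit-Wigner masses and for widths evaluated at $E=h_1$. LHCb has reported a threshold enhancement in $\Xi_c^+K^-$~\cite{LHCb21}. To be the missing state with $M'=2965$ MeV, it would need $\Gamma\Gamma'>1000$ MeV$^2$, or $\Gamma'$ above about 200 MeV.

We cannot predict $M'$ itself. For constant widths the second $\Omega_c$ pole is at $h_1+v^2/(h_1-M+i\Gamma/2)$, which is very sensitive to $h_1$. Taking Eq.~(\ref{R2}) literally at $\theta=-33^\circ$ gives $(M',\Gamma')\simeq(3025,8)$ MeV, and lowering $h_1$ by 5 MeV at fixed $X$ gives about $(3060,80)$ MeV. No narrow peak is seen at 3025 MeV. Unless that state is weakly produced, Eq.~(\ref{R2}) must have corrections of at least a few MeV.

\subsection{$1P$ states with $J^P=3/2^-$}

Inserting Eq.~(\ref{param}) into Eq.~(\ref{R3}) gives our main result,
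\begin{equation}\label{angle}
\sqrt{\tfrac32}\;\delta\,\sin(2\theta+\theta_0)\le M_5-\bar M-\tfrac14(1+9f)\,c_0 .
\end{equation}
The right side is $-8.6$ MeV for $\Xi_c'$ and $-12.4$ MeV for $\Omega_c$. It is negative, so the largest allowed $\delta$ gives the weakest bound:
\begin{align}
-90^\circ&\le\theta(\Xi_c')\le-24^\circ,\nonumber\\
-82^\circ&\le\theta(\Omega_c)\le-32^\circ .\label{range}
\end{align}
The experimental errors move the end points by about $1^\circ$. Nothing about the $1/2^-$ states or the decay mechanism has been used.

The mixing is thus at least as strong as in the $L$-$S$ limit, but it goes in the opposite direction. The $^4P_{3/2}$ probability of the lower $\Xi_c'$ state is
\begin{equation}
\cos^2(\theta-\theta_0)\le0.45,
\end{equation}
whereas Ref.~\cite{WXZ} takes it to be one. Equation~(\ref{R3}) requires $(5c+b)/2\ge42.6$ MeV. The $L$-$S$ states give at most 16.0 MeV, and the $j$-$j$ states of Ref.~\cite{Wang26} give at most 26.3 MeV.

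These margins are much larger than the few-MeV corrections met above. Two further checks concern effects outside our assumptions.

The first is the oscillator approximation. Table I of Ref.~\cite{Li26} lists $\Omega_c$ matrix elements for a relativized model with linear confinement. Its contact contributions to $v$ and $V$ have magnitudes $2\times5.53$ and $2\times3.80$ MeV. By Eq.~(\ref{elements}) they correspond to $c=15.6$ and $13.6$ MeV, close to our $fc_0=14.6$ MeV. Even if the bound in Eq.~(\ref{R3}) were lowered by a third, it would still exclude $0\le\theta\le45^\circ$ in both families.

The second is mixing with the $\rho$ mode, which matters in Refs.~\cite{Zhong25,Li26}. For $\Omega_c$ it enlarges the $J=3/2$ block but leaves Eq.~(\ref{R3}) intact, so $H_2+\sqrt5\,V\le3045.5$ MeV. The diagonal element $H_2$ cannot lie below the lowest eigenvalue, 3050 MeV. Hence $V<0$ for any strength of the admixture. To estimate its size, take the couplings of $j=1,2$ to the $\rho$ mode from Ref.~\cite{Li26}, $|\tau_1|=12.9$ MeV and $|\tau_2|=4.4$ MeV. For a level spacing $\Delta E\ge50$ MeV, the second-order shift of $H_2+\sqrt5\,V$ is $|\tau_2^2+\sqrt5\,\tau_1\tau_2|/\Delta E<3$ MeV.

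The widths give an independent check of the magnitude of $\theta$; a width ratio was also used for this purpose in Ref.~\cite{Zhang26}. Equation~(\ref{sum}) yields $|\theta(\Omega_c)|=28^\circ$ at the central values and $36^\circ$ at one standard deviation. The 95\% limit $\Gamma[\Omega_c(3050)]<1.8$ MeV~\cite{LHCb23} gives $|\theta|<41^\circ$. Together with Eq.~(\ref{range}),
\begin{equation}
-41^\circ<\theta(\Omega_c)\le-32^\circ,\quad \Gamma[\Omega_c(3050)]\gtrsim1.0~\text{MeV}.
\end{equation}
The magnitude agrees with the QCD sum rule value~\cite{Luo26}.

\begin{table*}
\caption{\label{decay} Partial and total widths in MeV. Asterisks mark our two inputs; Ref.~\cite{WXZ} did not fit these widths. The $D$-wave widths share an 11\% error from $G$. All quoted errors are experimental.}
\begin{tabular}{llcccccc}\hline\hline
State&Wave function&$\Gamma[\Xi_c\pi]$&$\Gamma[\Xi_c'\pi]$&$\Gamma[\Xi_c^*\pi]$&$\Gamma[\Lambda_c\bar K]$&$\Gamma^{\rm th}_{\rm total}$&$\Gamma^{\rm exp}_{\rm total}$\\ \hline
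$\Xi_c(2923)$&$\theta=-24.1^\circ$&0.98&1.19&3.18&0.25&$5.6^*$&$5.6\pm1.0$\\
&$\theta=-30^\circ$&1.46&1.32&2.44&0.38&$5.6^*$&\\
&$\theta=-40^\circ$&2.42&1.48&1.07&0.63&$5.6^*$&\\
&Ref.~\cite{WXZ}&1.74&0.15&10.7&0.48&13.1&\\ \hline
$\Xi_c(2939)$&$\theta=-24.1^\circ$&5.80&0.48&1.33&1.67&$9.3\pm0.9$&$10.2\pm1.4$\\
&$\theta=-30^\circ$&5.22&0.31&1.56&1.51&$8.6\pm0.8$&\\
&$\theta=-40^\circ$&4.08&0.11&1.50&1.18&$6.9\pm0.9$&\\
&Ref.~\cite{WXZ}&10.2&3.80&2.46&3.74&20.2&\\ \hline
$\Xi_c(2965)$&$j=2$&9.18&0.85&1.01&3.06&$14.1^*$&$14.1\pm1.6$\\
&Ref.~\cite{WXZ}&15.5&1.64&3.57&5.43&26.1&\\ \hline\hline
\end{tabular}
\end{table*}

For the $\Xi_c'$ decays, the width of $\Xi_c(2965)$ fixes $G=0.58\pm0.07$ GeV$^{-4}$, and that of $\Xi_c(2923)$ fixes the $S$-wave coupling. Rotating the amplitudes of Table~\ref{amp} with Eq.~(\ref{mix}) gives Table~\ref{decay}. Here we treat the resonances as isolated. The correction is of second order in the off-diagonal width divided by $2\delta$, a ratio of about 0.1.

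The predicted width of $\Xi_c(2939)$ agrees with experiment for $\theta$ between $-24^\circ$ and $-30^\circ$, and is two standard deviations low at $-40^\circ$. In view of this and of the $\Omega_c$ limit, we quote results for $-40^\circ\le\theta\le-24^\circ$. At the central values of the inputs,
\begin{align}
\mathcal B[\Xi_c(2923)\to\Xi_c'\pi]&\simeq(21\text{--}27)\%,\\
\mathcal B[\Xi_c(2939)\to\Xi_c'\pi]&\simeq(2\text{--}5)\%.
\end{align}
Reference~\cite{WXZ} has the opposite pattern, 1\% and 19\%.

The total widths do not test the sign of $\theta$, since $\theta=\theta_0$ would give an equally acceptable 10.5 MeV for $\Xi_c(2939)$. The ratios $R=\Gamma[\Xi_c'\pi]/\Gamma[\Xi_c\pi]$ do test it. They are independent of $G$, $\eta$, the $S$-wave coupling and the production rates:
\begin{align}
R_{2923}&=0.0191\,(3-\sqrt5\cot\theta)^2=0.6\text{--}1.2,\label{Ra}\\
R_{2939}&=0.0206\,(3+\sqrt5\tan\theta)^2=0.03\text{--}0.08.\label{Rb}
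\end{align}
The $j$-$j$ limit would give $R_{2939}=0.19$. At $\theta=\theta_0$ these formulas give 0.076 and 0.33, while the full calculation of Ref.~\cite{WXZ} gives 0.086 and 0.37. This confirms our phase convention, and suggests that the form factors omitted in Eq.~(\ref{width}) change these ratios by about 15\%.

\subsection{$1P$ states with $J^P=5/2^-$}

As the $5/2^-$ state, $\Xi_c(2965)$ decays to $\Xi_c\pi$, $\Lambda_c\bar K$, $\Xi_c^*\pi$ and $\Xi_c'\pi$ with branching fractions of 65\%, 22\%, 7\% and 6\%. Its partner $\Omega_c(3090)$ satisfies the first relation of Eq.~(\ref{sum}):
\begin{equation}
\gamma_{3050}+\gamma_{3065}=8.6^{+2.0}_{-2.2}~\text{MeV},\quad \gamma_{3090}=8.5^{+0.8}_{-1.7}~\text{MeV}.
\end{equation}

We now examine every other choice of spins. Suppose that the four lowest $\Omega_c$ states belong to the multiplet, and that the fifth member is $\Omega_c(3119)$ if its spin exceeds $1/2$. There are $5!/(2!\,2!)=30$ assignments. We add one assumption, $a\ge0$, which is the sign of the heavy-quark spin-orbit force from one-gluon exchange. Equations~(\ref{elements}), (\ref{cb}) and (\ref{cf}) then give
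\begin{equation}\label{order}
\Delta_2=\tfrac14(5a+6c-c_0)\ge\tfrac14(6f-1)\,c_0>0.
\end{equation}
The significances below use the experimental errors of Table~\ref{data}, treated as independent. The $D$-wave decay to $\Xi_c'\bar K$ is negligible at 3090 MeV. At 3119 MeV it could only lower $\gamma_{3119}$, which strengthens each exclusion in which that number enters.

If $\Omega_c(3000)$ has $J\ge3/2$, one side of the sum rule~(\ref{sum}) is at least 102 MeV and the other is at most 15.3 MeV. This removes 18 assignments by more than $8\sigma$. If $\Omega_c(3119)$ has $J=5/2$, then $\gamma_{3119}$ must be at least $\gamma_{3065}$ or $\gamma_{3090}$. This removes three more by over $4\sigma$. By Eq.~(\ref{order}), the $5/2^-$ state cannot lie below both $3/2^-$ states, which removes another four.

Four alternatives to $(\frac12,\frac32,\frac32,\frac52,\frac12)$ remain. We list their spins in the order of Table~\ref{data}. Let $w=\gamma_{\rm upper}/\gamma_{5/2}$ be the $j=2$ probability of the upper $3/2^-$ state.

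For $(\frac12,\frac32,\frac52,\frac32,\frac12)$ we have $H_2=(3050.18+39.98\,w)$ MeV, so Eq.~(\ref{order}) requires $w<0.39$. The condition $\gamma_{3090}<0.39\,\gamma_{3065}$ fails by $3.4\sigma$.

For $(\frac12,\frac12,\frac32,\frac52,\frac32)$ we eliminate $V$ between Eqs.~(\ref{R1}) and (\ref{R2}):
\begin{equation}
3h_1+\sqrt2\,v=3H_1+H_2-M_5-2c_0 .
\end{equation}
The right side is $(9238.1-106.7\,w)$ MeV. By the Cauchy-Schwarz inequality, the left side is at most $\frac32(M+M')+\frac12\sqrt{11}\,\delta_{1/2}=9158.5$ MeV. Thus $w\ge0.74$. The condition $\gamma_{3119}\ge0.74\,\gamma_{3090}$ fails by $4.3\sigma$.

For $(\frac12,\frac32,\frac12,\frac52,\frac32)$ and $(\frac12,\frac32,\frac52,\frac12,\frac32)$, the sum $\gamma_{3050}+\gamma_{3119}=2.2$ MeV should equal $\gamma_{3090}$ and $\gamma_{3065}$, respectively. These conditions fail by $2.4\sigma$ and $2.1\sigma$.

Only the order $1/2,3/2,3/2,5/2$ survives at two standard deviations. The last two alternatives are disfavored but not firmly excluded, and a better measurement of the $\Omega_c(3050)$ width would decide them. The surviving order is consistent with the angular distributions of Ref.~\cite{LHCb21}. Flavor symmetry carries it over to $\Xi_c(2882)$, $\Xi_c(2923)$, $\Xi_c(2939)$ and $\Xi_c(2965)$.

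\section{Summary}

We have derived relations for the $\lambda$-mode $1P$ sextet baryons that do not depend on the spin-orbit forces, on the forces between the light quarks, or on the detailed shape of the hyperfine force. Under the assumptions of Sec.~III\,C, they single out the spins proposed in Ref.~\cite{WXZ} from 30 possibilities.

The same relations exclude the $3/2^-$ wave functions of Refs.~\cite{WXZ,Wang26}. The masses require $\theta\le-24^\circ$ for $\Xi_c'$, and masses and widths together give $-41^\circ<\theta\le-32^\circ$ for $\Omega_c$. The $\Xi_c'\pi$ mode should therefore be strong for $\Xi_c(2923)$ and weak for $\Xi_c(2939)$. This has not been measured, and Eqs.~(\ref{Ra}) and (\ref{Rb}) provide a direct test.

For $J^P=1/2^-$, Eq.~(\ref{h1}) accounts for the positions of $\Xi_c(2882)$, $\Omega_c(3000)$ and $\Omega_b(6316)$. For the second $1/2^-$ state of $\Omega_c$ we obtain the excluded window~(\ref{window}), but no stable prediction of its mass.

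These are results for the class of models defined in Sec.~II. Anharmonic and $\rho$-mode corrections have only been estimated, and mass shifts from closed meson-baryon channels are included only as far as they can be absorbed in the $\epsilon_j$.

\end{document}
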